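\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\TB}{\mathtt{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\lmod}[1]{\mathbf{Mod}(#1)}
\newcommand{\comod}[1]{\mathbf{CoMod}(#1)}

\numberwithin{equation}{section}

\title{The universal Hopf cyclic theory without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Hopf algebras act and coact on the algebras and coalgebras of
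noncommutative geometry, and Hopf cyclic cohomology is the cyclic
theory which records these symmetries. Its complexes are built in two
steps. One first writes down a para-(co)cyclic $k$-module $T_\bullet$
whose terms are modules or comodules over a bialgebra $B$. In general
the operators of $T_\bullet$ do not respect $B$, and the relation
$\tau_n^{n+1}=\id$ fails. So one then replaces $T_\bullet$ by the
nearest (co)cyclic $B$-(co)module. There are four such problems:
\begin{quote}
\begin{tabular}{lll}
 {\tt [M-out]} & {\bf modules}   & Find a universal morphism out of $T_\bullet$.\\
 {\tt [M-in]}  & {\bf modules}   & Find a universal morphism into $T_\bullet$.\\
 {\tt [C-in]}  & {\bf comodules} & Find a universal morphism into $T_\bullet$.\\
 {\tt [C-out]} & {\bf comodules} & Find a universal morphism out of $T_\bullet$.
\end{tabular}
\end{quote}
Each has a cyclic and a cocyclic form, which gives the eight versions
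listed in \cite[Remark 4.9]{Kaygun}.

In the work of Connes and Moscovici \cite{CM}, and in its extension by
Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS}, conditions
on the coefficients ensure that the (co)invariants of $T_\bullet$ are
already (co)cyclic. More general coefficients were treated in
\cite{KaygunBialgebra, KK}. Kaygun then formulated the second step for
a comonad $\TB$ on a complete category $\C{C}$. He proved that every
pseudo-para-(co)cyclic $\TB$-comodule receives a universal morphism
from a (co)cyclic $\TB$-comodule, called its \emph{approximation},
provided that $\TB$ \emph{preserves all small limits}
\cite[Theorems 4.8 and 4.10]{Kaygun}. This solves {\tt [M-out]}. For
{\tt [C-in]} the hypothesis is severe: the functor $B\otimes_k-$
preserves all limits only if $B$ is finitely generated and projective
over $k$. Over a field one can instead take a largest cyclic
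subcomodule, as is done in \cite{Ohara}. The first step, the
construction of $T_\bullet$, has since been generalized a great deal
\cite{BS1,BS2,KKS}, but we know of no later weakening of the hypothesis
of the general approximation theorem.

In this paper we determine what that hypothesis should be. We prove the
following.
\begin{enumerate}
\item[(i)] Approximations exist as soon as the category $\comod{\TB}$
  of comodules has equalizers. The comonad need not preserve any
  limits. If $\C{C}$ is additive, this condition is \emph{necessary and
  sufficient}, whether or not $\TB$ is additive
  (Theorem~\ref{thm:Main}).
\item[(ii)] The hypothesis cannot simply be deleted. If $\C{C}$ is
  abelian with enough injectives, then approximations exist for all
  comonads if and only if $\C{C}$ is semisimple
  (Theorem~\ref{thm:Semisimple}).
\item[(iii)] Additivity of $\C{C}$ cannot be deleted from the converse
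  in (i) (Theorem~\ref{thm:NonAdditive}). For non-additive $\C{C}$ our
  condition is therefore only sufficient.
\item[(iv)] For every bialgebra $B$ over every commutative ring $k$,
  the problems {\tt [M-out]}, {\tt [M-in]} and {\tt [C-in]} always have
  solutions. The problem {\tt [C-out]} always has a solution if and
  only if $B$ is a flat Mittag-Leffler $k$-module
  (Theorems~\ref{thm:Modules} and~\ref{thm:Comodules}).
\end{enumerate}
Thus the universal cyclic theory of comodule (co)algebras is defined
with no finiteness or flatness assumption on $B$, and all eight
versions are decided for bialgebras. In this generality the
approximation need not be a submodule of $T_\bullet$
(Example~\ref{ex:NonFlat}), so the construction of \cite{Kaygun} has to
be replaced.

The sufficiency in (i) is a short argument. It is useful because of the
known completeness theorems of Linton \cite{Linton}, Ad\'amek
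\cite{Adamek}, Porst \cite{Porst} and others. Most of our work goes
into the converses. Monads on cocomplete categories whose algebras are
not cocomplete were found by Ad\'amek on graphs \cite{Adamek} and by
Ad\'amek and Koubek on posets \cite{AK}. For (ii) and (iii) we borrow
Ad\'amek's idea of an operation of unbounded arity whose values become
legitimate arguments only after an identification is made. The new
point in (ii) is that any non-projective object suffices to carry this
out in an abelian category with enough projectives. As for (iv), it is
known that subcomodules over a flat Mittag-Leffler coalgebra behave
well under intersections, see for instance \cite{Szamotulski}. We show
that the cyclic problem forces this condition.

The paper is organized as follows. Section~\ref{sec:Coinduced} fixes
the definitions and constructs the test objects used in the converses.
Section~\ref{sec:Approximation} proves the criterion (i), and
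Section~\ref{sec:Counterexamples} proves (ii) and (iii).
Section~\ref{sec:Coapproximation} gives a criterion for the existence
of coapproximations. In Section~\ref{sec:Bialgebras} we specialize to
bialgebras.

All categories are locally small, and ``complete'' refers to small
limits. We drop the convention of \cite{Kaygun} that $\C{C}$ is small,
since a small complete category is a preorder. Numbered references to
\cite{Kaygun} are to the arXiv version.

\section{Pseudo-para-(co)cyclic comodules and coinduced objects}
\label{sec:Coinduced}

Let $(\TB,\delta,\varepsilon)$ be a comonad on $\C{C}$. As in
\cite{Kaygun}, its Eilenberg--Moore coalgebras $(X,\rho_X)$ are called
\emph{comodules}. We call their morphisms \emph{colinear}, and write
$\Hom^\TB$ for the sets of such morphisms. For a comodule $Y$ and an
object $V$ of $\C{C}$ there is a bijection
\begin{equation}\label{eq:Cofree}
  \C{C}(Y,V)\longrightarrow\Hom^\TB(Y,\TB V),\qquad
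  v\longmapsto v^\sharp:=\TB(v)\rho_Y .
\end{equation}
One has $\varepsilon_Vv^\sharp=v$, and $(vy)^\sharp=v^\sharp y$ for
colinear $y$. In particular, $\TB(V^n)$ is the $n$-th power of the
cofree comodule $\TB V$ in $\comod{\TB}$ whenever $V^n$ exists.

\begin{definition}
  The category $\Lambda_{\B{Z}}$ has objects $[n]$ for $n\geq0$. A
  morphism $[m]\to[n]$ is a non-decreasing map $f\colon\B{Z}\to\B{Z}$
  with $f(i+m+1)=f(i)+n+1$. The simplex category $\Delta$ consists of
  the maps which send $\{0,\dots,m\}$ into $\{0,\dots,n\}$. Its
  subcategory $\Lambda_+$ is defined by the further condition $f(m)=n$,
  and is generated by the codegeneracies and all cofaces but the last.
  Put $\tau_n(i)=i-1$, and let $\Lambda_{\B{N}}$ be the subcategory
  generated by $\Delta$ and the $\tau_n$. The morphisms
  $\omega=\omega_n:=\tau_n^{n+1}$ commute with every morphism, and
  Connes' category $\Lambda$ is the quotient of either
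  $\Lambda_{\B{N}}$ or $\Lambda_{\B{Z}}$ by the relations $\omega=\id$.
\end{definition}

Every morphism of $\Lambda_{\B{N}}$ satisfies $f(-1)\leq-1$, because
the generators do. Hence the endomorphisms of $[0]$ in
$\Lambda_{\B{N}}$ are the $\omega^j$ with $j\geq0$.

To treat both variances together, we let
$\C{I}_+\subset\C{I}\subset\C{I}_{\B{Z}}$ stand for
$\Lambda_+\subset\Lambda_{\B{N}}\subset\Lambda_{\B{Z}}$ in the cocyclic
case, and for the opposite categories in the cyclic case. Every
statement containing ``(co)cyclic'' holds for each choice separately.

\begin{definition}
  Let $\C{P}(\TB)$ be the category of functors
  $T_\bullet\colon\C{I}\to\C{C}$ equipped with a comodule structure on
  each $T_n$. Its morphisms are the natural transformations with
  colinear components. We write $\phi$ for the operator $T(\phi)$. An
  object of $\C{P}(\TB)$ is a \emph{pseudo-para-(co)cyclic comodule} if
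  the operators from $\C{I}_+$ are colinear. It is a \emph{(co)cyclic
  comodule} if all operators are colinear and $\omega=\id$.

  An \emph{approximation} of $T_\bullet$ is a morphism
  $A_\bullet\to T_\bullet$ from a (co)cyclic comodule through which
  every morphism from a (co)cyclic comodule to $T_\bullet$ factors
  uniquely in $\C{P}(\TB)$. A \emph{coapproximation}
  $T_\bullet\to Q_\bullet$ is defined by reversing these arrows.
\end{definition}

The morphisms of the ambient category are left implicit in
\cite{Kaygun}. The object constructed there is universal for the choice
made above.

\begin{lemma}\label{lem:Coinduced}
  Let $\theta$ be an automorphism of an object $X$ in a category
  $\C{E}$, and assume that the powers $X^{n+1}$ exist. There is a
  functor $R_\bullet(X,\theta)\colon\C{I}_{\B{Z}}\to\C{E}$ with terms
  $X^{n+1}$ and with the following properties.
  \begin{enumerate}
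  \item The operator $\omega$ acts as $\theta$ on each factor. Each
    component of an operator from $\C{I}_+$ is a projection.
  \item For any $Y_\bullet\colon\C{I}_{\B{Z}}\to\C{E}$, the map
    $y\mapsto y_0$ is a bijection from natural transformations
    $Y_\bullet\to R_\bullet(X,\theta)$ to morphisms $y_0\colon Y_0\to X$
    with $y_0\omega=\theta y_0$.
  \item If $Y_\bullet=R_\bullet(X',\theta')$ in \textup{(2)}, then
    $y_n=y_0\times\dots\times y_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We write out the right Kan extension from the object $[0]$. The
  infinite cyclic group generated by $\omega_0$ acts freely on
  $\C{I}_{\B{Z}}([n],[0])$. In terms of $\Lambda_{\B{Z}}$, a set of
  orbit representatives is
  \[
    \Phi_n=\begin{cases}
      \{f\colon[n]\to[0]\mid f(n)=0\}&\text{in the cocyclic case,}\\
      \{f\colon[0]\to[n]\mid 0\leq f(0)\leq n\}&\text{in the cyclic case.}
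    \end{cases}
  \]
  From now on we compose in $\C{I}_{\B{Z}}$. In both cases $\Phi_n$ has
  $n+1$ elements, $\Phi_0=\{\id\}$, and $f\phi\in\Phi_m$ whenever
  $f\in\Phi_n$ and $\phi\in\C{I}_+([m],[n])$.

  Let $R_n=X^{\Phi_n}$, with projections $p_f$. Define $p_f$ for all
  $f\in\C{I}_{\B{Z}}([n],[0])$ by the rule
  $p_{\omega^jf}=\theta^jp_f$. For $\phi\colon[m]\to[n]$ there is a
  unique $R(\phi)$ with $p_fR(\phi)=p_{f\phi}$ for $f\in\Phi_n$, and
  this equation then holds for all $f$. So $R_\bullet$ is a functor,
  and (1) holds. A natural transformation $y$ must satisfy
  \[ y_0\omega=\theta y_0\qquad\text{and}\qquad p_fy_n=y_0Y(f). \]
  Conversely, suppose $y_0$ satisfies the first equation, and define
  $y_n$ by the second for $f\in\Phi_n$. Then the second equation holds
  for all $f$, which gives naturality. This proves (2), and the same
  equation gives (3).
\end{proof}

We regard functors on $\C{I}_{\B{Z}}$ as functors on $\C{I}$ by
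restriction. This does not change the natural transformations between
them, since $\C{I}_{\B{Z}}$ is generated by $\C{I}$ and the
$\tau_n^{-1}$.

\section{Approximation theorems for arbitrary comonads}
\label{sec:Approximation}

\begin{definition}
  Let $T_\bullet$ be an object of $\C{P}(\TB)$ and let $Y$ be a
  comodule. A colinear morphism $y\colon Y\to T_n$ is \emph{admissible}
  if $\omega y=y$ and $\phi y$ is colinear for every
  $\phi\colon[n]\to[m]$ in $\C{I}$. An admissible morphism
  $u_n\colon A_n\to T_n$ is \emph{universal} if every admissible $y$
  equals $u_ny'$ for a unique colinear $y'$.
\end{definition}

\begin{lemma}\label{lem:Admissible}
  If there is a universal admissible morphism $u_n\colon A_n\to T_n$
  for every $n$, then the $u_n$ are the components of an approximation
  of $T_\bullet$.
\end{lemma}

\begin{proof}
  If $y$ is admissible then so is $\phi y$, because $\omega$ commutes
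  with $\phi$. Hence for $\phi\colon[n]\to[m]$ there is a unique
  colinear $A(\phi)$ with $u_mA(\phi)=\phi u_n$. Uniqueness shows that
  $A_\bullet$ is a functor and that $A(\omega)=\id$. So $A_\bullet$ is
  a (co)cyclic comodule.

  Let $y\colon Y_\bullet\to T_\bullet$ be a morphism from a (co)cyclic
  comodule. Then $y_n$ is admissible, since $\phi y_n=y_mY(\phi)$.
  Therefore $y_n=u_ny'_n$ for a unique colinear $y'_n$. The colinear
  morphisms $A(\phi)y'_n$ and $y'_mY(\phi)$ both lift the admissible
  morphism $\phi y_n$ through $u_m$. So they are equal, and $y'$ is
  natural.
\end{proof}

We will use Linton's theorem \cite{Linton} in its dual form: if $\C{C}$
is complete and $\comod{\TB}$ has equalizers of coreflexive pairs (that
is, of pairs with a common retraction), then $\comod{\TB}$ is complete.

\begin{theorem}\label{thm:Main}
  Let $\TB$ be any comonad on a complete category $\C{C}$. Consider the
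  following conditions.
  \begin{enumerate}
  \item[(a)] $\comod{\TB}$ is complete.
  \item[(b)] $\comod{\TB}$ has equalizers.
  \item[(c)] Every object of $\C{P}(\TB)$ has an approximation.
  \item[(d)] Every pseudo-para-(co)cyclic comodule has an
    approximation.
  \item[(e)] Every functor $\C{I}_{\B{Z}}\to\comod{\TB}$ with cofree
    terms has an approximation.
  \end{enumerate}
  Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}
  \Rightarrow\mathrm{(d)}\Rightarrow\mathrm{(e)}$. If $\C{C}$ is
  additive, all five conditions are equivalent.
\end{theorem}

\begin{proof}
  The equivalence of (a) and (b) is Linton's theorem. The implications
  from (c) to (d) and from (d) to (e) are trivial.

  Assume (b), and fix $T_\bullet$ and $n$. If $y\colon Y\to T_n$ is
  colinear, then $\phi y$ is colinear exactly when
  $\rho\phi y=\TB(\phi)\rho y$. Consider the two morphisms of $\C{C}$
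  \begin{equation}\label{eq:Pair}
    f,g\colon T_n\longrightarrow
    T_n\times\prod_{\phi\colon[n]\to[m]}\TB(T_m),\qquad
    f=\big(\omega,(\rho\phi)_\phi\big),\quad
    g=\big(\id,(\TB(\phi)\rho)_\phi\big),
  \end{equation}
  where the product runs over all morphisms of $\C{I}$ with source
  $[n]$. A colinear $y$ is admissible if and only if $fy=gy$. By
  \eqref{eq:Cofree} this is equivalent to $f^\sharp y=g^\sharp y$. So
  the equalizer of $f^\sharp$ and $g^\sharp$ in $\comod{\TB}$ is a
  universal admissible morphism, and Lemma~\ref{lem:Admissible} gives
  (c).

  Now assume that $\C{C}$ is additive and that (e) holds. Let
  $f,g\colon X\to X'$ be any two colinear morphisms. We must show that
  the functor
  \[ E(Y)=\{v\in\Hom^\TB(Y,X)\mid fv=gv\} \]
  on $\comod{\TB}^{op}$ is representable. Put $Z=\TB X\oplus X'$, and
  let $p\colon\TB X\to Z$ be the morphism of $\C{C}$ with components
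  $\rho_X\varepsilon_X-\id$ and $(f-g)\varepsilon_X$. For any
  $v\in\C{C}(Y,X)$ we have
  \[ pv^\sharp=\big(\rho_Xv-\TB(v)\rho_Y,\ (f-g)v\big), \]
  and therefore $E(Y)=\{v\in\C{C}(Y,X)\mid pv^\sharp=0\}$.

  Let $V=X\oplus Z$. The formula
  \[ (v,z)\longmapsto(v,\ z+pv^\sharp) \]
  defines a permutation of
  $\C{C}(Y,X)\times\C{C}(Y,Z)\cong\Hom^\TB(Y,\TB V)$ which is natural
  in the comodule $Y$. By the Yoneda lemma it is induced by a colinear
  automorphism $\theta$ of $\TB V$. Its functor of fixed points is
  \[ \Fix(Y):=\{y\in\Hom^\TB(Y,\TB V)\mid\theta y=y\}
     \cong E(Y)\times\C{C}(Y,Z). \]
  The section $v\mapsto(v,0)$ makes $E$ a retract of $\Fix$.

  Form $T_\bullet=R_\bullet(\TB V,\theta)$ in the category
  $\comod{\TB}$. Its terms $\TB(V^{n+1})$ are cofree, so it has an
  approximation $u\colon A_\bullet\to T_\bullet$. Write $\underline{Y}$
  for the constant (co)cyclic comodule with value $Y$.
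  Lemma~\ref{lem:Coinduced}(2) and the universal property of $u$ give
  the two bijections in the sequence of natural maps
  \[
    \Fix(Y)\cong\Hom(\underline{Y},T_\bullet)
    \cong\Hom(\underline{Y},A_\bullet)
    \longrightarrow\Hom^\TB(Y,A_0)\longrightarrow\Fix(Y).
  \]
  The third map takes the component of degree zero. The fourth is
  composition with $u_0$, and it lands in $\Fix(Y)$ because
  $\theta u_0=u_0\omega=u_0$. The composite is the identity. Hence
  $\Fix$, and with it $E$, is a retract of a representable functor.

  Idempotents split in $\C{C}$, and every functor preserves their
  splittings, so they split in $\comod{\TB}$. A retract of a
  representable functor on $\comod{\TB}^{op}$ is therefore
  representable. This proves (b).
\end{proof}

\begin{corollary}\label{cor:Sufficient}
  Let $\TB$ be a comonad on a complete category $\C{C}$. Every object
  of $\C{P}(\TB)$ has an approximation in each of the following cases:
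  \begin{enumerate}
  \item $\TB$ preserves equalizers of coreflexive pairs;
  \item $\C{C}$ is well-powered and $\TB$ preserves monomorphisms;
  \item $\C{C}$ is locally presentable and $\TB$ is accessible;
  \item $\C{C}^{op}$ is locally presentable and the monad $\TB^{op}$ is
    accessible.
  \end{enumerate}
\end{corollary}

\begin{proof}
  In each case $\comod{\TB}$ is known to be complete. In case (1) the
  forgetful functor creates equalizers of coreflexive pairs, and
  Linton's theorem applies. Case (2) is dual to the colimit theorem of
  Barr and Linton in the form given in \cite{Adamek}. In case (3) the
  category $\comod{\TB}$ is locally presentable
  \cite[Appendix A]{CR}, and in case (4) its opposite is
  \cite[2.78]{AR}.
\end{proof}

Case (1) alone contains \cite[Theorems 4.8 and 4.10]{Kaygun}. Note also
that the colinearity of the operators from $\C{I}_+$ is not needed.

\section{Counterexamples to stronger approximation theorems}
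\label{sec:Counterexamples}

\subsection{Abelian categories}

Let $\B{F}$ be either a field or $\B{Z}$. We define an endofunctor $G$
of $\lmod{\B{F}}$. If $\B{F}$ is a field, $G(K)$ is the double dual
$K^{**}$. If $\B{F}=\B{Z}$, then $G(K)$ has one generator $[U]$ for
each subset $U\subset K$ containing $0$, with the single relation
$[\{0\}]=0$, and $G(h)[U]=[h(U)]$. In both cases the values of $G$ are
free modules. Also $G(0)=0$, so $G$ sends zero maps to zero maps.

\begin{lemma}\label{lem:Growth}
  Let $\lambda$ be an infinite cardinal. Let $e_\xi$, for
  $\xi<\lambda$, be elements of an $\B{F}$-module $K$, none of which
  lies in the submodule generated by the others. There is a linear map
  $a\colon G(K)\to K$ with the following property. If
  $b\colon G(Z)\to Z$ and $h\colon Z\to K$ are linear maps with
  $hb=aG(h)$, and $h(Z)$ contains $e_n$ for every finite $n$, then
  $h(Z)$ contains every $e_\xi$.
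\end{lemma}

\begin{proof}
  Let $K_\xi$ be generated by the $e_\eta$ with $\eta<\xi$. For each
  infinite $\xi<\lambda$ we choose $w_\xi\in G(K)$. If $\B{F}=\B{Z}$,
  take $w_\xi=[K_\xi]$. If $\B{F}$ is a field, choose recursively
  $w_\xi\in K_\xi^{**}\subset K^{**}$ outside the span of the earlier
  $w_\eta$. This is possible since $\dim K_\xi^{**}>|\xi|$. In both
  cases the $w_\xi$ are distinct members of a basis of $G(K)$, so there
  is a linear map $a$ with $a(w_\xi)=e_\xi$.

  Suppose $\xi$ is infinite and $K_\xi\subset h(Z)$. Then
  $w_\xi=G(h)w$ for some $w$. Indeed, over $\B{Z}$ take
  $w=[h^{-1}(K_\xi)]$, and over a field apply $G$ to a linear section
  of $h$ over $K_\xi$. It follows that $e_\xi=hb(w)$. The lemma follows
  by transfinite induction.
\end{proof}

We call an abelian category \emph{semisimple} if all its short exact
sequences split.

\begin{theorem}\label{thm:Semisimple}
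  For a complete abelian category $\C{C}$ with enough injectives, the
  following are equivalent.
  \begin{enumerate}
  \item For every comonad $\TB$ on $\C{C}$, every
    pseudo-para-(co)cyclic $\TB$-comodule has an approximation.
  \item For every comonad $\TB$ on $\C{C}$, the category $\comod{\TB}$
    is complete.
  \item $\C{C}$ is semisimple.
  \end{enumerate}
  If $\C{C}$ is linear over a field and is not semisimple, then
  \textup{(1)} and \textup{(2)} fail for an additive comonad.
\end{theorem}

\begin{proof}
  Conditions (1) and (2) are equivalent, for each comonad separately,
  by Theorem~\ref{thm:Main}.

  Suppose $\C{C}$ is semisimple, and let $f,g\colon X\to X'$ have a
  common retraction $r$. Put $d=g-f$, and let $e$ be the kernel of $d$.
  There is $h$ with $dhd=d$, and then $\id-hd=es$ with $se=\id$. The
  morphism $t=r-h(\id-fr)$ satisfies $tf=\id$ and $tg=es$. So $e$ is a
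  split equalizer of $f$ and $g$, and every functor preserves it.
  Corollary~\ref{cor:Sufficient}(1) now gives (1).

  Suppose $\C{C}$ is not semisimple. The category $\C{A}=\C{C}^{op}$ is
  cocomplete and has enough projectives, so it contains an exact
  sequence
  \[ P_1\xrightarrow{\ d\ }P_0\xrightarrow{\ p\ }S\longrightarrow0 \]
  with $P_0$ and $P_1$ projective and $S$ not projective. We will
  construct a monad on $\C{A}$ whose category of algebras lacks a
  coequalizer. Let $\B{F}$ be a field over which $\C{A}$ is linear if
  one is given, and $\B{Z}$ otherwise.

  \emph{Step 1: the algebras.} Let $K(V)$ be the quotient of
  $\C{A}(S,V)$ by the morphisms which factor through a projective
  object. Then $K\colon\C{A}\to\lmod{\B{F}}$ is additive, it vanishes
  on projectives, and $[\id_S]\neq0$ in $K(S)$. Put $W=G\circ K$. For
  an object $P$ of $\C{A}$, define $P\otimes W(V)$ by
  \[ \C{A}(P\otimes W(V),-)=\Hom_{\B{F}}\big(W(V),\C{A}(P,-)\big). \]
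  Since $W(V)$ is free, this object is a coproduct of copies of $P$.
  For an object $V$ with an endomorphism $L$, let $M(V,L)$ be the
  cokernel of
  \begin{equation}\label{eq:Relations}
    \big(d\otimes\id,\ -\id\otimes W(L)\big)\colon\
    P_1\otimes W(V)\longrightarrow
    \big(P_0\otimes W(V)\big)\oplus\big(P_1\otimes W(V)\big).
  \end{equation}
  This is a functor of the pair $(V,L)$. Let $\C{E}$ be the category of
  triples $(V,L,\gamma)$ with $\gamma\colon M(V,L)\to V$ and
  $L\gamma=0$. Its morphisms are those of $\C{A}$ which commute with
  $L$ and $\gamma$. To give $\gamma$ is to give linear maps
  $\alpha\colon W(V)\to\C{A}(P_0,V)$ and
  $\beta\colon W(V)\to\C{A}(P_1,V)$ such that, for all $w$,
  \begin{equation}\label{eq:Axioms}
    \alpha(w)d=\beta(W(L)w),\qquad L\alpha(w)=0,\qquad L\beta(w)=0.
  \end{equation}

  \emph{Step 2: $\C{E}$ is monadic over $\C{A}$.} Given $V$, let
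  $V'=V^{(\B{N})}$ be the countable coproduct, with the shift $L'$. As
  $L'$ has a left inverse, so does $W(L')$, and so does the morphism
  \eqref{eq:Relations} for $(V',L')$. Hence $M'=M(V',L')$ is
  projective. Give $V'\oplus M'$ the endomorphism $L'\oplus0$. The
  inclusion $j\colon V'\to V'\oplus M'$ is a morphism of pairs, and
  $K(j)$ is invertible because $K(M')=0$. So $W(j)$ and $M(j)$ are
  invertible. Let $\gamma$ be $M(j)^{-1}$ followed by the inclusion of
  $M'$. This makes $V'\oplus M'$ an object of $\C{E}$.

  This object is free on $V$. Indeed, let $(A,L_A,\gamma_A)$ be in
  $\C{E}$. A morphism $v\colon V\to A$ on the initial summand of $V'$
  extends uniquely to a morphism of pairs $v'\colon V'\to A$. An
  extension of $v'$ to $V'\oplus M'$ commutes with $\gamma$ exactly
  when its restriction to $M'$ is $\gamma_AM(v')$. That extension also
  commutes with $L$, because $L_A\gamma_A=0$.

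  Next let $q$ be a split coequalizer in $\C{A}$ of two morphisms of
  $\C{E}$. It is preserved by the functors $P_0\otimes W(-)$ and
  $P_1\otimes W(-)$, so $L$, $\alpha$ and $\beta$ descend uniquely
  along $q$. Since $q$ and the $P_i\otimes W(q)$ are epimorphisms, the
  equations \eqref{eq:Axioms} descend as well, and $q$ is a coequalizer
  in $\C{E}$. By Beck's theorem \cite[VI.7]{MacLane}, $\C{E}$ is the
  category of algebras over the monad $V\mapsto V'\oplus M'$. If
  $\B{F}$ is a field then $W$ is additive, and so is this monad.

  \emph{Step 3: an invariant of algebras.} For $A$ in $\C{E}$, let
  $Z(A)\subset K(A)$ be the kernel of $K(L)$. Let $w\in G(Z(A))$, and
  let $\bar w$ be its image in $W(A)$. Then $W(L)\bar w=0$, since $G$
  preserves zero maps. By \eqref{eq:Axioms} we have
  $\alpha(\bar w)d=0$, so $\alpha(\bar w)=sp$ for a unique
  $s\colon S\to A$, and $Ls=0$. The formula $b_A(w)=[s]$ thus defines a
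  linear map
  \[ b_A\colon G(Z(A))\longrightarrow Z(A), \]
  which is natural with respect to morphisms of $\C{E}$.

  \emph{Step 4: a missing coequalizer.} Let $V=S^{(\B{N})}$, and let
  $\eta$ be the canonical morphism from $V$ to the free algebra on $V$.
  Consider the two endomorphisms of this algebra which extend $L\eta$
  and $0$. Suppose they have a coequalizer $Y$ in $\C{E}$. Then there
  is $y\colon V\to Y$ with $Ly=0$, and every morphism $v\colon V\to A$
  to an algebra with $Lv=0$ factors through $y$ by a morphism of
  $\C{E}$.

  Choose an infinite cardinal $\lambda>|Z(Y)|$. Let $A=S^{(\lambda)}$,
  and let $e_\xi\in K(A)$ be the classes of the coproduct injections.
  Applying the projections $A\to S$ shows that no $e_\xi$ lies in the
  submodule generated by the others. Take $a\colon W(A)\to K(A)$ from
  Lemma~\ref{lem:Growth}. As $W(A)$ is free, $a$ lifts to a linear map
  $\sigma\colon W(A)\to\C{A}(S,A)$. The choices
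  \[ L=0,\qquad\alpha(w)=\sigma(w)p,\qquad\beta=0 \]
  satisfy \eqref{eq:Axioms}, and give $Z(A)=K(A)$ and $b_A=a$.

  The inclusion $S^{(\B{N})}\to S^{(\lambda)}$ induces a morphism
  $Y\to A$ in $\C{E}$, and hence a linear map $h\colon Z(Y)\to K(A)$
  with $hb_Y=aG(h)$. The classes of the components of $y$ lie in
  $Z(Y)$, and $h$ sends them to the $e_n$ with $n$ finite. By
  Lemma~\ref{lem:Growth} the image of $h$ contains every $e_\xi$. This
  contradicts $\lambda>|Z(Y)|$.

  Our monad is therefore a comonad $\TB$ on $\C{C}$ for which
  $\comod{\TB}\cong\C{E}^{op}$ lacks an equalizer.
\end{proof}

\begin{example}
  The base categories used for Hopf cyclic theory in \cite{Kaygun} are
  $\lmod{k}$ and $\lmod{k}^{op}$. Both are complete abelian categories
  with enough injectives. On either of them, the approximation theorem
  holds for all comonads if and only if the ring $k$ is semisimple.
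  Thus it holds for all comonads on vector spaces, and fails for some
  comonad on abelian groups.
\end{example}

\subsection{Non-additive categories}

\begin{theorem}\label{thm:NonAdditive}
  There is a comonad $\TB$ on a complete and cocomplete category such
  that all pseudo-para-cyclic and all pseudo-para-cocyclic comodules
  have approximations, although $\comod{\TB}$ does not have all
  equalizers.
\end{theorem}

\begin{proof}
  We again describe a monad on the opposite category $\C{D}$. An object
  $X$ of $\C{D}$ is a map of sets $b\colon X^1\to X^0$ together with a
  subset of $X^0$. We speak of \emph{elements} of $X^1$ and
  \emph{points} of $X^0$, and call the points of the subset
  \emph{marked}. Morphisms are commutative squares which preserve
  marked points. Limits and colimits are computed on the underlying
  sets. A point of a limit is marked if all its components are, and a
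  point of a colimit is marked if some representative is.

  Call $x\in X^1$ \emph{active} if $b(x)$ is marked. An \emph{algebra}
  is an object $X$ with a point $c$ and an operation $\sigma$ which
  assigns an element of $b^{-1}(c)$ to each set $U$ of active elements.
  Homomorphisms satisfy $f(c)=c$ and $f\sigma(U)=\sigma(f(U))$. These
  are the algebras for the endofunctor $H$, where $HX$ has a single
  unmarked point and has the sets $U$ as its elements. As $HX$ has no
  active elements, $X\sqcup HX$ is the free algebra on $X$. As $H$
  preserves split coequalizers, the algebras are monadic over $\C{D}$
  by Beck's theorem.

  Take the free algebra on one marked point $x$, and the two
  homomorphisms into it from the free algebra on one unmarked point
  which select $x$ and $c$. In a coequalizer $Y$ the point $c$ would be
  marked, and $Y$ would map to every algebra in which $c$ is marked.
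  For each infinite cardinal $\lambda$ there is such an algebra with
  one point, with the ordinals $\xi<\lambda$ as elements, and with
  $\sigma(\{\eta\mid\eta<\xi\})=\xi$. By transfinite induction every
  $\xi$ would be the image of an active element of $Y$. This is
  impossible for $\lambda>|Y^1|$, so the coequalizer does not exist.

  Now let $T_\bullet\colon\C{I}\to\C{D}$, for either variance, be a
  functor whose terms are algebras $(T_n,c_n,\sigma_n)$, and assume
  that $\C{I}_+$ acts by homomorphisms. In this dual setting a
  homomorphism $y\colon T_n\to Y$ is admissible if $y\omega=y$ and
  $y\phi$ is a homomorphism for every $\phi\colon[m]\to[n]$. By
  Lemma~\ref{lem:Admissible} we need an initial admissible
  homomorphism. The category of admissible homomorphisms out of $T_n$
  is complete. By Freyd's initial object theorem \cite[V.6]{MacLane},
  it suffices to show that each of them factors through one which is
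  surjective on points and on elements, since up to isomorphism there
  is only a set of these.

  Let $\sim$ be the equivalence relation on $T_n^0$ generated by
  $x\sim\omega x$ and $\phi(c_m)\sim c_n$. Call a point $x$
  \emph{eventually marked} if $\omega^jx$ is marked for some $j\geq0$.
  We claim that this property is constant on equivalence classes. It is
  preserved by all operators, and it holds for $x$ if and only if it
  holds for $\omega x$. Since $\C{I}_+$ contains a morphism
  $[0]\to[m]$, each point $\phi(c_m)$, and in particular $c_n$, has the
  form $\chi(c_0)$ for some $\chi\colon[0]\to[n]$. For any
  $\chi'\colon[n]\to[0]$ the composite $\chi'\chi$ is a power of
  $\omega$. So $\chi(c_0)$ is eventually marked if and only if $c_0$
  is. This proves the claim.

  Let $y\colon T_n\to Y$ be admissible. On points it factors through
  $Z^0:=T_n^0/{\sim}$. Define an algebra $Z$ by marking the classes of
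  the marked points and setting
  \[ Z^1=Z^0\times_{Y^0}Y^1,\qquad c=[c_n],\qquad
     \sigma(U)=\big(c,\sigma_Y(\mathrm{pr}_2U)\big). \]
  The projection $Z\to Y$ is a homomorphism. The morphism $y$ lifts to
  $z\colon T_n\to Z$, given on elements by $z(x)=([b(x)],y(x))$. This
  lift is admissible: the required identities hold on points and in the
  first coordinate by the definition of $\sim$, and in the second
  coordinate because $y$ is admissible.

  If $z(x)$ is active, then $b(x)$ is eventually marked by the claim.
  So some $\omega^jx$ is active, and $z(\omega^jx)=z(x)$. Consequently
  every set of active elements of $z(T_n^1)$ is the image of a set of
  active elements of $T_n$, and $z(T_n^1)$ is closed under $\sigma$.
  Replacing $Z^1$ by $z(T_n^1)$ gives the factorization we need.
\end{proof}

\section{Coapproximation theorems}
\label{sec:Coapproximation}

In a complete abelian category, a small family of morphisms
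$f_s\colon V\to W_s$ is \emph{jointly monic} if $\bigcap_s\ker f_s=0$.

\begin{theorem}\label{thm:Coapproximation}
  Let $\TB$ be a comonad on a complete, well-powered abelian category
  $\C{C}$.
  \begin{enumerate}
  \item If $\TB$ preserves jointly monic families, then every object of
    $\C{P}(\TB)$ has a coapproximation.
  \item Assume that $\TB$ is additive and that each $\varepsilon_V$ is
    an epimorphism. If every pseudo-para-(co)cyclic comodule has a
    coapproximation, then $\TB$ preserves jointly monic families.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For (1), let $N_n\subset T_n$ be the intersection of the kernels of
  $y_n$, as $y\colon T_\bullet\to Y_\bullet$ runs over all morphisms to
  (co)cyclic comodules. Since $\C{C}$ is well-powered, a set of such
  $y$ suffices for all $n$. The operators preserve $N_\bullet$, so
  $Q_\bullet=T_\bullet/N_\bullet$ is a functor $\C{I}\to\C{C}$. Let $q$
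  be the quotient map and write $y=\bar yq$. In each degree the
  $\bar y$ are jointly monic, and hence so are the $\TB(\bar y)$.

  The morphism $\TB(\bar y)\TB(q)\rho=\rho y$ vanishes on $N_n$ for
  every $y$, so $\TB(q)\rho$ does too. Thus there is
  $\rho\colon Q_n\to\TB Q_n$ with $\rho q=\TB(q)\rho$. As $q$ is an
  epimorphism, this is a comodule structure and each $\bar y$ is
  colinear. For every operator $\phi$ we have
  \[ \TB(\bar y)\rho\phi=\rho\phi\bar y=\TB(\phi)\rho\bar y
     =\TB(\bar y)\TB(\phi)\rho
     \qquad\text{and}\qquad\bar y\omega=\bar y. \]
  So the operators of $Q_\bullet$ are colinear and $\omega=\id$. Every
  $y$ factors uniquely through $q$ by construction, so $q$ is a
  coapproximation.

  For (2), let $f_s\colon V\to W_s$ be jointly monic, and put
  $N=\bigcap_s\ker\TB(f_s)$. Let $h\colon\TB N\to\TB V$ be
  $\varepsilon_N$ followed by the inclusion of $N$. Since
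  $\varepsilon_N$ is an epimorphism, it suffices to prove $h=0$.

  As $\TB$ is additive, finite direct sums of comodules are formed in
  $\C{C}$. Consider
  \[ X=\TB N\oplus\TB V,\qquad
     \theta=\begin{pmatrix}\id&0\\h&\id\end{pmatrix}. \]
  The automorphism $\theta$ need not be colinear. Form
  $T_\bullet=R_\bullet(X,\theta)$ in $\C{C}$, and give each term the
  direct sum comodule structure. By Lemma~\ref{lem:Coinduced}(1) this
  is a pseudo-para-(co)cyclic comodule. Let
  $q\colon T_\bullet\to Q_\bullet$ be its coapproximation.

  We test $q$ against the (co)cyclic comodules $R_\bullet(\TB W,\id)$,
  for $W$ in $\C{C}$. By Lemma~\ref{lem:Coinduced}(2) and
  \eqref{eq:Cofree}, morphisms from $Q_\bullet$ to this object
  correspond to morphisms $Q_0\to W$ in $\C{C}$. By parts (2) and (3)
  of the same lemma, morphisms from $T_\bullet$ to it correspond to
  morphisms $z\colon X\to W$ in $\C{C}$ with
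  $z^\sharp\theta=z^\sharp$. Composition with $q_0$ is a bijection
  between these two sets. Its injectivity for all $W$ says that $q_0$
  is an epimorphism. Its surjectivity then gives
  \begin{equation}\label{eq:Kernel}
    z^\sharp\theta=z^\sharp\quad\Longleftrightarrow\quad
    z\text{ vanishes on }\ker q_0 .
  \end{equation}

  Let $z_0=(0,\varepsilon_V)\colon X\to V$. For any $f\colon V\to W$,
  the restriction of $(fz_0)^\sharp$ to the summand $\TB V$ is
  $\TB(f)$. So $z=fz_0$ satisfies the left side of \eqref{eq:Kernel} if
  and only if $\TB(f)h=0$. This holds for each $f_s$, and hence each
  $f_sz_0$ vanishes on $\ker q_0$. As the $f_s$ are jointly monic,
  $z_0$ vanishes on $\ker q_0$. Taking $f=\id$ we conclude that $h=0$.
\end{proof}

\section{The universal cyclic theory over an arbitrary bialgebra}
\label{sec:Bialgebras}

Let $B$ be a bialgebra over a commutative ring $k$, and write $\otimes$
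for $\otimes_k$. To a (co)module (co)algebra $X$ and a module/comodule
$M$, Kaygun attaches a para-(co)cyclic $k$-module $T_\bullet(X,M)$,
whose terms $X^{\otimes n+1}\otimes M$ carry the diagonal (co)action
\cite[Theorem 3.5 and Section 5]{Kaygun}. The existence statements
below apply in particular to these objects.

\subsection{Module symmetries}

\begin{theorem}\label{thm:Modules}
  Let $T_\bullet$ be a para-(co)cyclic $k$-module whose terms are
  $B$-modules. There is a universal morphism from $T_\bullet$ to a
  (co)cyclic $B$-module, and a universal morphism from a (co)cyclic
  $B$-module to $T_\bullet$.
\end{theorem}

\begin{proof}
  Regard the monad $B\otimes-$ as a comonad $\TB$ on $\lmod{k}^{op}$.
  Then $\comod{\TB}=\lmod{B}^{op}$ is complete, and
  Theorem~\ref{thm:Main} gives the first assertion. (For
  pseudo-para-(co)cyclic objects this assertion is due to Kaygun.) The
  functor $B\otimes-$ preserves direct sums and surjections, and hence
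  jointly epic families. So Theorem~\ref{thm:Coapproximation}(1) gives
  the second assertion.
\end{proof}

\subsection{Comodule symmetries}

Now let $\TB=B\otimes-$ be the comonad on $\lmod{k}$ given by the
coalgebra structure. By a theorem of Raynaud and Gruson \cite{RG}, see
also \cite[Tag 059M]{Stacks}, the $k$-module $B$ is Mittag-Leffler if
and only if the map
\begin{equation}\label{eq:ML}
  B\otimes\prod_sW_s\longrightarrow\prod_s(B\otimes W_s)
\end{equation}
is injective for every family of $k$-modules $W_s$. Projective modules
are flat and Mittag-Leffler.

\begin{theorem}\label{thm:Comodules}
  Let $B$ be any bialgebra over a commutative ring $k$.
  \begin{enumerate}
  \item Every para-(co)cyclic $k$-module $T_\bullet$ whose terms are
    $B$-comodules has an approximation $A_\bullet$. Its coinvariants
    are
    \[ A_n^{\mathrm{co}B}\cong\{x\in T_n\mid\omega x=x\text{ and }
       \rho(\phi x)=1\otimes\phi x\text{ for all }\phi\}. \]
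  \item If $B$ is flat over $k$, then $A_n=\rho^{-1}(B\otimes E_n)$,
    where
    \[ E_n=\{x\in T_n\mid\omega x=x\text{ and }
       \rho(\phi x)=(\id\otimes\phi)\rho(x)\text{ for all }\phi\}. \]
  \item Every pseudo-para-(co)cyclic $B$-comodule has a coapproximation
    if and only if $B$ is a flat Mittag-Leffler $k$-module. In that
    case every object of $\C{P}(\TB)$ has one.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The comodules over any coalgebra form a locally presentable category
  \cite{Porst}, which is therefore complete. So $A_\bullet$ exists by
  Theorem~\ref{thm:Main}. The coinvariants of $A_n$ are the colinear
  maps to $A_n$ from the trivial comodule $k$. These correspond to the
  admissible maps $k\to T_n$, which proves (1).

  If $B$ is flat, kernels of colinear maps are computed in $\lmod{k}$.
  With $f$ and $g$ as in \eqref{eq:Pair}, we have $E_n=\ker(f-g)$, and
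  $A_n$ is the kernel of $(\id\otimes(f-g))\rho$. Flatness identifies
  the kernel of $\id\otimes(f-g)$ with $B\otimes E_n$, and (2) follows.

  For (3), the comonad $\TB$ is additive, and its counit is surjective
  because $\varepsilon(1)=1$. So both parts of
  Theorem~\ref{thm:Coapproximation} apply. A jointly monic family is a
  monomorphism into a product followed by the projections. Hence $\TB$
  preserves such families if and only if it preserves monomorphisms and
  all the maps \eqref{eq:ML} are injective.
\end{proof}

\begin{example}\label{ex:NonFlat}
  Let $k=\B{Z}$, and let $B=\B{Z}[x]/(2x,x^2)$ be the Hopf algebra in
  which $x$ is primitive. Give $X=\B{Z}\oplus\B{Z}/2$ the trivial
  coaction, let $\theta(a,b)=(a,\,b+\bar a)$, and put
  $T_\bullet=R_\bullet(X,\theta)$. All operators of $T_\bullet$ are
  colinear. An admissible map $Y\to T_0$ is therefore a pair of
  colinear maps $Y\to\B{Z}$ and $Y\to\B{Z}/2$, of which the first takes
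  even values. For every additive map $v\colon Y\to\B{Z}$ the map $2v$
  is colinear, because $2$ annihilates $\ker\varepsilon$. By
  \eqref{eq:Cofree} the approximation in degree zero is
  \[ 2\varepsilon\oplus\id\colon\ B\oplus\B{Z}/2\longrightarrow
     \B{Z}\oplus\B{Z}/2, \]
  which is not injective.
\end{example}

\begin{example}
  Let $k=\B{Z}$ and $B=\B{Z}+x\B{Q}[x]$, with $x$ primitive. This is a
  flat, commutative and cocommutative Hopf algebra. The maps
  $\B{Z}\to\B{Z}/n$ for $n\geq1$ are jointly monic, but $x$ maps to
  zero in every $B\otimes\B{Z}/n$. So $B$ is not Mittag-Leffler. Over
  this Hopf algebra all approximations exist, while some
  pseudo-para-cyclic comodule and some pseudo-para-cocyclic comodule
  have no coapproximation.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adamek} J.~Ad\'amek, \emph{Colimits of algebras revisited},
  Bull. Austral. Math. Soc. \textbf{17} (1977), 433--450.

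\bibitem{AK} J.~Ad\'amek and V.~Koubek, \emph{Are colimits of algebras
  simple to construct?}, J. Algebra \textbf{66} (1980), 226--250.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable
  and accessible categories}, London Math. Soc. Lecture Note Ser. 189,
  Cambridge University Press, 1994.

\bibitem{BS1} G.~B\"ohm and D.~\c{S}tefan, \emph{(Co)cyclic
  (co)homology of bialgebroids: an approach via (co)monads}, Comm.
  Math. Phys. \textbf{282} (2008), 239--286.

\bibitem{BS2} G.~B\"ohm and D.~\c{S}tefan, \emph{A categorical approach
  to cyclic duality}, arXiv:0910.4622.

\bibitem{CR} M.~Ching and E.~Riehl, \emph{Coalgebraic models for
  combinatorial model categories}, arXiv:1403.5303.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{Hopf algebras, cyclic
  cohomology and the transverse index theorem}, Comm. Math. Phys.
  \textbf{198} (1998), 199--246.

\bibitem{HKRS} P.~M.~Hajac, M.~Khalkhali, B.~Rangipour and
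  Y.~Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with
  coefficients}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004),
  667--672.

\bibitem{KaygunBialgebra} A.~Kaygun, \emph{Bialgebra cyclic homology
  with coefficients}, Parts I and II, arXiv:math/0408094 and
  arXiv:math/0409191.

\bibitem{Kaygun} A.~Kaygun, \emph{The universal Hopf cyclic theory},
  arXiv:math/0609311.

\bibitem{KK} A.~Kaygun and M.~Khalkhali, \emph{Bivariant Hopf cyclic
  cohomology}, arXiv:math/0606341.

\bibitem{KKS} N.~Kowalzig, U.~Kr\"ahmer and P.~Slevin, \emph{Cyclic
  homology arising from adjunctions}, Theory Appl. Categ. \textbf{30}
  (2015), 1067--1095.

\bibitem{Linton} F.~E.~J.~Linton, \emph{Coequalizers in categories of
  algebras}, Seminar on triples and categorical homology theory,
  Lecture Notes in Math. 80, Springer, 1969, 75--90.

\bibitem{MacLane} S.~Mac~Lane, \emph{Categories for the working
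  mathematician}, second edition, Springer, 1998.

\bibitem{Ohara} M.~Ohara, \emph{A model structure and Hopf-cyclic
  theory on the category of coequivariant modules over a comodule
  algebra}, arXiv:2406.16329.

\bibitem{Porst} H.-E.~Porst, \emph{On corings and comodules}, Arch.
  Math. (Brno) \textbf{42} (2006), 419--425.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et
  de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project},
  \texttt{https://stacks.math.columbia.edu}.

\bibitem{Szamotulski} M.~Szamotulski, \emph{Galois theory for
  $H$-extensions}, arXiv:1304.7643.

\end{thebibliography}

\end{document}
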